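# The sharp incidence exponent for smoothing families of hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iosevich, Jorati and Łaba proved that if averaging over a family of hypersurfaces in $\mathbb R^d$ gains $\gamma$ derivatives in $L^2$, then a homogeneous set of $N$ points determines $O(N^{2-1/(d-\gamma)+\varepsilon})$ incidences. We determine the optimal exponent for every $d$ and $\gamma$. It is
$$2-\frac{2(k+1)}{d(k+2)},\qquad k=\lceil 2\gamma\rceil .$$
For real analytic families our bound is sharp up to a constant factor. We also extend their estimate for thickened incidences to thinner neighbourhoods.

## 1. Introduction

Let $d\ge2$, let $U\supset[0,1]^d$ be open, and let $\Phi\in C^\infty(U\times U)$ be real valued. Assume that $\nabla_x\Phi\neq0$ and $\nabla_y\Phi\ne0$ on $Z=\{\Phi=0\}$. Put $\Gamma_x=\{y:\Phi(x,y)=0\}$ and
$$T_\psi f(x)=\int_{\Gamma_x}f(y)\psi(x,y)\,d\sigma_x(y).$$
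We call $\Phi$ **$\gamma$-smoothing** if $T_\psi:L^2\to H^\gamma$ is bounded for every $\psi\in C_c^\infty(U\times U)$.

This is the $\gamma$-regularity of [IJL], with the cutoff made explicit as in Section 5 of that paper. The estimate for one amplitude that does not vanish on $U\times U$ implies it for all $\psi$, by expanding the quotient in a Fourier series. The relevant range is $0<\gamma\le(d-1)/2$, and we assume this throughout.

A set $A\subset[0,1]^d$ is **$n$-spaced** if every cube of side $1/n$ contains at most $C_0$ of its points. We write $N=n^d$. The *homogeneous* sets of [IJL] are $n$-spaced and also meet every subcube of $[0,1]^d$ of side $C/n$. Define
$$I_\delta(A,B)=\#\{(a,b)\in A\times B:\ |\Phi(a,b)|\le\delta\}.$$
Thus $I_0$ counts the incidences $b\in\Gamma_a$. Up to a constant factor in $\delta$, the quantity $I_\delta$ counts incidences with the $\delta$-neighbourhoods of the $\Gamma_a$. Implicit constants may depend on $\Phi,C_0,\gamma,s,\varepsilon$, but never on $n,A,B$.

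### Previous results

The main theorem of Iosevich, Jorati and Łaba [IJL, Theorem 2.3] assumes that $A$ is homogeneous and that $\Phi-t$ is $\gamma$-smoothing uniformly for small $t$. It gives
$$I_\delta(A,A)\lesssim N^{2-1/s}\qquad\text{for } d-\gamma<s<d,\quad \delta\le cN^{-1/s},\tag{1}$$
and hence
$$I_0(A,A)\lesssim N^{2-\frac1{d-\gamma}+\varepsilon}.\tag{2}$$
To my knowledge these are still the best bounds under a Sobolev hypothesis. Later related work is of three kinds.

* The method was extended to sets satisfying an energy condition [IRU] and to fractal sets [EIT]. Iosevich and Senger [IS] showed that the threshold $s=(d+1)/2$ for $\gamma=(d-1)/2$ is sharp under the energy condition. Their examples, based on a construction of Valtr, are not homogeneous.
* For semialgebraic incidence graphs containing no $K_{t,t}$, Fox, Pach, Sheffer, Suk and Zahl [FPSSZ] proved the bound $O(N^{2d/(d+1)+\varepsilon})$. For planar o-minimal graphs with no $K_{t,t}$ the bound is $O(N^{4/3})$ [BR, CGS], so we claim no novelty for exact incidences with analytic plane curves. The families considered here need only be smooth, and their incidence graphs may contain large complete bipartite subgraphs.
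* Special families can satisfy better bounds. An example is Zahl's $O(N^{295/197+\varepsilon})$ for unit spheres in $\mathbb R^3$ [Z].

### New results

In Theorems 1 and 2, $\Phi$ is $\gamma$-smoothing, $A$ and $B$ are $n$-spaced, and $k=\lceil2\gamma\rceil\in\{1,\dots,d-1\}$.

**Theorem 1 (exact incidences).** *For every $\varepsilon>0$,*
$$I_0(A,B)\lesssim N^{2-\frac{2(k+1)}{d(k+2)}+\varepsilon}.$$
*If $\Phi$ is real analytic, this holds with $\varepsilon=0$.*

**Theorem 2 (thickened incidences).** *Let*
$$s_0=\max\left\{\frac{d(k+2)}{2(k+1)},\ d-\frac{d\gamma}{k}\right\}.$$
*If $s_0<s<d$ and $\delta\lesssim N^{-1/s}$, then $I_\delta(A,B)\lesssim N^{2-1/s}$.*

**Theorem 3 (sharpness).**

(a) *For every $1\le k\le d-1$ there is a quadratic polynomial $\Phi$ such that $\Phi-t$ is $(k/2)$-smoothing uniformly for small $t$, and such that arbitrarily large homogeneous sets $A$, with $\#A\approx N$, satisfy*
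$$I_0(A,A)\gtrsim N^{2-\frac{2(k+1)}{d(k+2)}}.$$
*Hence the exponent in Theorem 1 is optimal for every $d$ and $\gamma$, even under the hypotheses of* [IJL].

(b) *The threshold $s_0$ is optimal when $k-1+\frac1{k+1}\le2\gamma\le k$, and also when $1/\gamma$ is an integer.*

Theorems 1 and 2 strictly improve (2) and (1) for **every** $0<\gamma<(d-1)/2$. Indeed $d\gamma/k>\gamma$, and
$$\frac{d(k+2)}{2(k+1)}=d-\frac{d}{k+1}\cdot\frac k2\le d-\gamma,$$
with equality only at $\gamma=(d-1)/2$. At that endpoint, Theorem 3 shows that the exponent in (2) cannot be improved.

For example, in $\mathbb R^3$ the sharp exponent is $14/9$ for all $0<\gamma\le1/2$, where (2) gives exponents between $8/5$ and $5/3$. It is $3/2$ for all $1/2<\gamma\le1$.

**Corollary 4.** *Let $\Gamma$ be a smooth closed hypersurface with nonvanishing Gaussian curvature, and let $r>0$ be smooth. Suppose $\Gamma_x=x+r(x)\Gamma$, with $\nabla_x\Phi,\nabla_y\Phi\neq0$ on $Z$ as above. Then the estimate in* (1) *holds for $(d+1)/2<s<d$, and $I_0(A,B)\lesssim N^{2-\frac2{d+1}+\varepsilon}$.*

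For these families, [IJL, Corollary 3.4] gives the range $s>(d+2)/2$ and the exponent $2-\frac2{d+2}$.

I do not know the optimal thickened threshold outside the cases of Theorem 3(b), or whether $\varepsilon$ is needed in Theorem 1 for smooth $\Phi$.

### Method

For Theorem 1 we cut space into cells and count pairs within a cell, as Solymosi and Vu [SV] did for homogeneous sets. We do this for the points and the surfaces simultaneously, and combine the two counts through Lemma 7. The Sobolev estimate serves only to show that a set of parameters defining essentially the same surface has codimension at least $2\gamma+1$. After Taylor approximation this set is semialgebraic, so its codimension is an integer. This produces the ceiling $\lceil2\gamma\rceil$.

The covering and approximation techniques come from Vitushkin and Yomdin [Y, YC]. Theorem 2 combines the frequency decomposition of [IJL] with wave packets in the style of Córdoba and Fefferman and with Yomdin's quantitative Sard theorem.

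## 2. Preliminaries

### Localization

Write $y=(\bar y,y_d)$, and let $\bar Y$ be the projection of a cube $Y$ to the first $d-1$ coordinates. Lebesgue measure is denoted by $|\cdot|$. We may assume that $n$ is large.

By compactness, we may assume $A\subset X$ and $B\subset Y$, where $X\times Y$ is a fixed small closed cube centred at a point of $Z$. After permuting the $x$-coordinates and the $y$-coordinates, $Z$ is given near that point by either of the equations
$$y_d=\varphi(x,\bar y),\qquad x_d=\varphi^*(y,\bar x).$$
Put $\Psi=y_d-\varphi(x,\bar y)$. On a neighbourhood of the point,
$$|\Phi|\approx|\Psi|\approx|x_d-\varphi^*(y,\bar x)|,\qquad |\nabla_x\Psi|\approx|\nabla_y\Psi|\approx1.$$
We take $X,Y$ so small that this neighbourhood contains $3X\times3Y$, the graph of $\varphi$ over $3X\times3\bar Y$, and the graph of $\varphi^*$ over $3Y\times3\bar X$.

Fix a smooth $\psi\ge0$ supported in $3X\times3\bar Y$ and equal to $1$ on $2X\times2\bar Y$. For $\lambda\ge1$ consider the kernel
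$$K_\lambda(x,y)=\lambda\,\psi(x,\bar y)\int e^{i\lambda\tau\Psi(x,y)}w(\tau)\,d\tau,\tag{3}$$
where $w$ is supported in $\{1/2\le|\tau|\le2\}$ and ranges over a bounded subset of $C^\infty$.

**Lemma 5.** *The operator with kernel $K_\lambda$ has $L^2$ norm $O(\lambda^{-\gamma})$. Consequently, if $E\subset2X$ and $F\subset2Y$ are measurable and $|\Psi|\lesssim\eta$ on $E\times F$, then*
$$|E|\,|F|\lesssim\eta^{2+2\gamma}.\tag{4}$$

*Proof.* We have $K_\lambda f(x)=\int\psi(x,u)\,g(u,\varphi(x,u))\,du$, where $g$ is the convolution of $f$ in the last variable with a function of bounded $L^1$ norm. The smoothing hypothesis gives $\|K_\lambda f\|_{H^\gamma}\lesssim\|f\|_2$. This bounds the part of $K_\lambda f$ with frequencies $|\xi|\ge c\lambda$.

For $|\xi|\le c\lambda$, write
$$\widehat{K_\lambda f}(\xi)=\lambda\iint w(\tau)\Big[\int e^{-i(\lambda\tau\varphi(x,u)+x\cdot\xi)}\psi(x,u)\,dx\Big]\Big[\int e^{i\lambda\tau t}f(u,t)\,dt\Big]du\,d\tau .$$
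If $c$ is small, the first bracket is $O(\lambda^{-M})$ for every $M$, because $|\nabla_x\varphi|\approx1$. By Cauchy–Schwarz and Plancherel, this part of the operator has norm $O(\lambda^{-M})$ for every $M$.

For (4) we may assume $\eta$ is small. Take $w$ even, nonnegative and nonzero, and take $\lambda=c/\eta$. Then $K_\lambda\gtrsim\lambda$ on $E\times F$, so
$$\lambda|E||F|\lesssim\langle K_\lambda1_F,1_E\rangle\lesssim\lambda^{-\gamma}(|E||F|)^{1/2}.\qquad\square$$

### Covering tame sets

Call a set **tame** if it is a fibre of a globally subanalytic family that does not depend on $n$. This includes the sets defined by a first-order formula of bounded length in polynomials of bounded degree, with arbitrary coefficients, and in fixed analytic functions restricted to compact boxes.

We use three standard facts [DM].

* Boundaries and affine sections of tame sets are tame.
* A tame set has $O(1)$ connected components.
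* The boundary of a tame set has measure zero.

The next lemma is a form of Vitushkin's covering estimate [YC].

**Lemma 6.** *A bounded tame set $E\subset\mathbb R^m$ meets*
$$\lesssim\sum_{J\subset\{1,\dots,m\}}r^{-\#J}\,|\pi_JE|$$
*cubes of any grid of side $r$. Here $\pi_J$ is the projection to $\mathbb R^J$, and the term $J=\emptyset$ is $1$.*

*Proof.* It suffices to treat one translate of the grid, which we choose at random. A grid plane of type $J$ is obtained by fixing the coordinates in $J$ at grid values. The expected number of such planes meeting $E$ is at most $r^{-\#J}|\pi_JE|$.

Given a closed grid cube meeting $E$, choose a face of least dimension that meets $E$. This may be a vertex or the cube itself. Let $H$ be the grid plane it spans. Since $E$ misses the relative boundary of the face, the face contains a whole component of $E\cap H$. Each $E\cap H$ has $O(1)$ components, and each component lies in at most $2^m$ closed cubes. $\square$

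### A graph inequality

**Lemma 7.** *Consider a finite bipartite graph with $e$ edges and parts $V_1,V_2$. Let $D_i$ be the number of ordered pairs of vertices of $V_i$, not necessarily distinct, that have a common neighbour. Then $2e\le D_1+D_2$.*

*Proof.* A nonisolated vertex $a\in V_1$ shares a neighbour with at least
$$\max_{b\sim a}\deg b\ \ge\ \sum_{b\sim a}\frac{\deg b}{\deg a}$$
vertices. Summing, and arguing symmetrically for $V_2$, gives
$$D_1+D_2\ge\sum_{a\sim b}\Big(\frac{\deg b}{\deg a}+\frac{\deg a}{\deg b}\Big)\ge2e.\qquad\square$$

## 3. Proof of Theorem 1

Set
$$\kappa=2\gamma+1-k>0,\qquad \eta=n^{-2d/\kappa},\qquad h\approx n^{-\frac{k+1}{k+2}},\qquad L=nh,$$
where $h$ is the side length of a dyadic subdivision of $X$ and $Y$. Note that $L^{-k-1}\approx h$. We prove the asserted bound for the larger quantity $I_\eta(A,B)$.

**Step 1: approximation.** Let $\varepsilon$ be small. Divide $X$ and $Y$ dyadically into cubes of side $\approx n^{-\varepsilon}$, and fix one of the $O(n^{2d\varepsilon})$ pairs $X_1,Y_1$. By Taylor's theorem there is a polynomial $P$, of degree bounded independently of $n$, with
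$$|P-\varphi|\le\eta\quad\text{on }X_1\times\bar Y_1.$$
The same holds for $\varphi^*$. If $\Phi$ is analytic we do not subdivide, and take $X_1=X$, $Y_1=Y$, $P=\varphi$.

Join $a\in A\cap X_1$ to $b\in B\cap Y_1$ when $|\Phi(a,b)|\le\eta$. Since $n^{2d}h^2\approx N^{2-\frac{2(k+1)}{d(k+2)}}$, in both cases it suffices to show that this graph has $O(n^{2d}h^2)$ edges.

**Step 2: cells.** Partition $X_1$ into cubes $Q$ and $Y_1$ into cubes $R$, all of side $h$. Each contains $O(L^d)$ points of $A$ or $B$.

Let $\mathcal D_1$ be the number of triples $(a,a',R)$ such that $a,a'$ lie in the same cube $Q$ and have a common neighbour in $R$. Define $\mathcal D_2$ symmetrically. By Lemma 7, applied to each pair $Q,R$, the graph has at most $(\mathcal D_1+\mathcal D_2)/2$ edges. We will use the smoothing hypothesis only through (4), which is symmetric in $x$ and $y$. So it suffices to bound $\mathcal D_1$.

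Fix $a\in A\cap Q$. Let $\omega$ range over the $O(h^{1-d})$ closures of the projected cubes $\bar R$. Above each $\omega$, only $O(1)$ cubes $R$ contain a neighbour of $a$, because $\varphi$ is Lipschitz. So it suffices to count the pairs $(a',\omega)$ such that $a'\in Q$ has a common neighbour with $a$ above $\omega$.

For such a pair, $\omega$ meets the tame set
$$S_{a'}=\{u\in\bar Y_1:\ |P(a',u)-P(a,u)|\le C_1\eta\},$$
where $C_1$ is a suitable constant. We distinguish two cases.

**Step 3: pairs with $\omega\not\subset S_{a'}$.** Here $\omega$ meets $\partial S_{a'}$, which is a tame null set in $\mathbb R^{d-1}$. By Lemma 6 this happens for $O(h^{2-d})$ cubes $\omega$. Summing over $a'$ gives $O(L^dh^{2-d})$ pairs.

**Step 4: pairs with $\omega\subset S_{a'}$.** Fix a cube $\omega$ above which $a$ has a neighbour. The points $a'$ in question lie in the tame set
$$E=\{x\in Q:\ |P(x,u)-P(a,u)|\le C_1\eta\ \text{ for all }u\in\omega\}.$$
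Let $E^\eta\subset2X$ be its $\eta$-neighbourhood, and let
$$F=\{y:\ \bar y\in\omega,\ |y_d-\varphi(a,\bar y)|\le\eta\}\subset2Y.$$
Then $|\Psi|\lesssim\eta$ on $E^\eta\times F$, and $|F|=2\eta h^{d-1}$. By (4),
$$|E^\eta|\lesssim\eta^{1+2\gamma}h^{1-d}.$$
Hence $E$ is covered by $O(\eta^{1+2\gamma-d}h^{1-d})$ cubes of side $\eta$. If $\#J\ge d-k$, it follows that
$$n^{\#J}|\pi_JE|\lesssim n^d\,\eta^{d-k}\,\eta^{1+2\gamma-d}h^{1-d}=n^d\eta^\kappa h^{1-d}\lesssim1.$$
If $\#J\le d-k-1$, then $E\subset Q$ gives $n^{\#J}|\pi_JE|\le L^{d-k-1}$.

Lemma 6 with $r=1/n$ now shows that $\#(A\cap E)\lesssim L^{d-k-1}$. Summing over $\omega$ gives $O(h^{1-d}L^{d-k-1})$ pairs.

**Conclusion.** Summing over the $O(n^d)$ points $a$,
$$\mathcal D_1\lesssim n^d\big(L^dh^{2-d}+h^{1-d}L^{d-k-1}\big)=n^{2d}\big(h^2+hL^{-k-1}\big)\approx n^{2d}h^2.\qquad\square$$

## 4. Proof of Theorem 2

We first record two estimates for smooth maps.

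**Lemma 8.** *Let $\Theta\subset\mathbb R^d$ be a compact box. Let $G$ range over a bounded set of $C^\infty$ maps from a fixed neighbourhood of $\Theta$ to $\mathbb R^d$. Write $\mu_1\ge\dots\ge\mu_d$ for the singular values of $DG$. Let $0<r\le1$ and $\varepsilon>0$.*

(a) *If $t_1\ge\dots\ge t_d>0$, then $G(\{\theta\in\Theta:\mu_i(\theta)\le t_i\text{ for all }i\})$ can be covered by $O\big(r^{-\varepsilon}\prod_i\max(1,t_i/r)\big)$ cubes of side $r$.*

(b) *Let $t_1\ge\dots\ge t_j\ge r$ and $M\ge1$. Suppose $\Sigma\subset\Theta$ is $r$-separated, $\mu_i\ge t_i$ on $\Sigma$ for $i\le j$, and $G(\Sigma)$ lies in a ball of radius $Mr$. Then $\#\Sigma\lesssim r^{-d-\varepsilon}\prod_{i\le j}(Mr/t_i)$.*

*Proof.* Part (a) is Yomdin's quantitative Sard theorem ([Y]; see also [YC, Chapter 9]). For maps bounded in $C^\ell$, that theorem bounds the covering number by
$$C_\ell\sum_{i=0}^d t_1\cdots t_i\,r^{-i-(d-i)/\ell}.$$
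Take $\ell>d/\varepsilon$.

For (b), we may assume $r$ is small. Cut the domain into $O(r^{-\varepsilon})$ cubes of side $r^{\varepsilon/d}$. On each, approximate $G$ by a Taylor polynomial $P$ of bounded degree, with $C^1$ error $O(r^2)$.

On the $cr$-neighbourhood of $\Sigma$, the first $j$ singular values of $DP$ are at least $t_i/2$, so some $j\times j$ minor of $DP$ has size $\gtrsim t_1\cdots t_j$. On the same set, $P$ takes values in a ball of radius $O(Mr)$.

Fix the minor and freeze the other $d-j$ variables. By Bézout's theorem, each point has $O(1)$ nonsingular preimages under the resulting polynomial map $\mathbb R^j\to\mathbb R^j$. The area formula and Fubini's theorem therefore show that the $cr$-neighbourhood of $\Sigma$ has total measure $\lesssim r^{-\varepsilon}(Mr)^j/(t_1\cdots t_j)$. That measure is also $\gtrsim r^d\#\Sigma$. $\square$

**Proposition 9.** *For $n\le\lambda\le n^2$, the kernel* (3) *satisfies*
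$$\Big|\sum_{a\in A,\,b\in B}K_\lambda(a,b)\Big|\lesssim n^{2d+\varepsilon}\Big(\frac{\lambda^{k-\gamma}}{n^{k}}+\frac{\lambda^{(k+2)/2}}{n^{k+1}}\Big).$$

*Deduction of Theorem 2.* Put $\delta_0=n^{-d/s}$, so that $n^{-2}<\delta_0<n^{-1}$. Choose a Schwartz function $\chi\ge1_{[-C,C]}$, with $C$ large and $\hat\chi$ supported in $[-1/2,1/2]$. A dyadic decomposition of $\hat\chi$ gives
$$\delta_0^{-1}\psi\,\chi(\Psi/\delta_0)=K^0+\sum_{\lambda\in\{n,2n,4n,\dots\},\ \lambda\le1/\delta_0}K_\lambda,$$
where each $K_\lambda$ has the form (3) and $|K^0|\lesssim n(1+n|\Psi|)^{-2}$.

The spacing of $B$ gives $\sum_b|K^0(a,b)|\lesssim n^d$ for each $a$. The condition $s>s_0$ says that
$$\frac ds<\min\Big\{\frac{k}{k-\gamma},\ \frac{2(k+1)}{k+2}\Big\}.$$
So by Proposition 9, each of the $O(\log n)$ kernels $K_\lambda$ contributes $O(n^{2d-c})$ for some $c>0$. Hence $I_\delta(A,B)\lesssim\delta_0n^{2d}=N^{2-1/s}$. $\square$

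*Proof of Proposition 9.* In this proof set
$$h=\lambda^{-1/2},\qquad L=nh\ge1,\qquad\rho=Lh=n/\lambda\le1,\qquad W=n^\varepsilon.$$
The symbol $\lessapprox$ hides a factor $W^{C}$, with $C$ depending only on $d$. We rename $\varepsilon$ at the end.

**Step 1: wave packets.** Cover $X$ and $Y$ by disjoint grid cubes $Q$ and $R$ of side $h$, with centres $x_Q$ and $y_R$. Fix $\phi\in C_c^\infty((-1,1)^d)$ equal to $1$ on $[-\frac12,\frac12]^d$. For $p=(Q,m)$ with $m\in\mathbb Z^d$, put
$$e_p(x)=h^{-d/2}\phi\Big(\frac{x-x_Q}h\Big)e^{-im\cdot(x-x_Q)/h},\qquad \alpha_p=\sum_{a\in A\cap Q}e^{im\cdot(a-x_Q)/h}.$$
For $q=(R,l)$ with $l\in\mathbb Z^d$, define $e_q$ and $\beta_q$ in the same way using $B$. Expanding in Fourier series around each $Q\times R$ gives
$$\sum_{a,b}K_\lambda(a,b)=(2\pi)^{-2d}h^{-d}\sum_{p,q}\mathcal K_{pq}\alpha_p\beta_q,\qquad \mathcal K_{pq}=\iint K_\lambda(x,y)e_p(x)e_q(y)\,dx\,dy.\tag{5}$$

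By Parseval and bounded overlap, $\|\sum c_pe_p\|_2\lesssim\|c\|_{\ell^2}$. Together with Lemma 5, this gives the first bound below. The second follows from $\int|K_\lambda|\,dy_d\lesssim1$.
$$\|\mathcal K\|_{\ell^2\to\ell^2}\lesssim\lambda^{-\gamma},\qquad|\mathcal K_{pq}|\lesssim h^{d-1}.\tag{6}$$

For every cube $\Delta$ of side $\rho$ we have the large sieve inequality
$$\sum_{m:\ hm\in\Delta}|\alpha_{(Q,m)}|^2\lesssim L^{2d}.\tag{7}$$
To see this, note that $m$ ranges over a cube of side $L$. Majorize its indicator by $v((m-m_0)/L)$, where $v\ge0$ is Schwartz and $\hat v$ has compact support. Expand the square and apply Poisson summation. Only the $O(L^d)$ pairs with $|a-a'|\lesssim1/n$ contribute, and each contributes $O(L^d)$. The same inequality holds for $\beta$.

**Step 2: the entries that matter.** For $p=(Q,m)$ and $q=(R,l)$, put $z=(x_Q,y_R)$. Write $p\sim q$ if there is $\tau\in h\mathbb Z$ with $1/4\le|\tau|\le4$ such that
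$$|\Psi(z)|\le Wh\qquad\text{and}\qquad|(hm,hl)-\tau\nabla\Psi(z)|\le Wh.\tag{8}$$
We claim that
$$\sum_{p\not\sim q}|\mathcal K_{pq}|\lesssim_M n^{-M}\quad\text{for every }M.\tag{9}$$

Suppose first that $|\Psi(z)|>Wh$. Then $\lambda|\Psi|\gtrsim\lambda^{1/2}$ on the support of $e_p(x)e_q(y)$, so $K_\lambda$ and each of its derivatives are $O(n^{-M})$ there. Integration by parts gives $|\mathcal K_{pq}|\lesssim n^{-M}(1+|m|+|l|)^{-M}$.

For the remaining pairs, note that for bounded $\zeta\in\mathbb R^{2d}$,
$$\lambda\Psi(z+h\zeta)=\lambda\Psi(z)+h^{-1}\nabla\Psi(z)\cdot\zeta+O_{C^\infty}(1).$$
Integration by parts in $\zeta$ gives
$$|\mathcal K_{pq}|\lesssim\lambda h^d\int|w(\tau)|\big(1+|(m,l)-h^{-1}\tau\nabla\Psi(z)|\big)^{-M}d\tau.$$
If $p\not\sim q$, the quantity in parentheses is at least $W/2$ on the support of $w$. Summing these bounds with $M$ large proves (9). Since $|\alpha_p|,|\beta_q|\lesssim n^d$, any set of terms with $p\not\sim q$ is negligible in (5).

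**Step 3: curvature.** Let $\Pi_x$ and $\Pi_y$ be the orthogonal projections onto $(\nabla_x\Psi)^\perp$ and $(\nabla_y\Psi)^\perp$. Let $\sigma(x,y)$ be the $k$-th largest singular value of $\Pi_x\Psi_{xy}\Pi_y$. This is a Lipschitz function, and its definition is symmetric in the roles of $x$ and $y$.

For fixed $Q$, define
$$G_Q(u,\tau)=\tau\,\nabla_x\Psi\big(x_Q,(u,\varphi(x_Q,u))\big),\qquad u\in2\bar Y,\quad 1/4\le|\tau|\le4.$$
Identify variations of $u$ with tangent vectors $\dot y\in(\nabla_y\Psi)^\perp$. The differential of $G_Q$ is then
$$(\dot y,\dot\tau)\mapsto\tau\Psi_{xy}\dot y+\dot\tau\,\nabla_x\Psi.$$
After a bounded shear in $\dot\tau$, this is the direct sum of a scalar of size $\approx1$ and the map $\tau\Pi_x\Psi_{xy}$ on $(\nabla_y\Psi)^\perp$. Hence the singular values of $DG_Q$ satisfy
$$\mu_{k+1}(u,\tau)\approx\sigma\big(x_Q,(u,\varphi(x_Q,u))\big).\tag{10}$$

Give each pair $p\sim q$ a *label* $\theta=(\bar y_R,\tau)$, with $\tau$ as in (8). Then:

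* distinct labels are $h$-separated;
* $|hm-G_Q(\theta)|\lesssim Wh\le W\rho$;
* for given $Q$, each label belongs to $\lessapprox1$ pairs.

Call a pair $p\sim q$ *flat* if $\sigma(z)\le W^2\rho$, and *curved* otherwise. The point in (10) is within $O(Wh)$ of $z$. Therefore
$$\mu_{k+1}(\theta)\lesssim W^2\rho\ \text{ for flat pairs},\qquad\mu_{k+1}(\theta)>\rho\ \text{ for curved pairs}.\tag{11}$$
All of this also holds with $x$ and $y$ interchanged, using $\varphi^*$ and $\nabla_y\Psi$. The flat pairs are the same in both versions.

**Step 4: flat pairs.** Let $\mathcal P$ and $\mathcal Q$ be the sets of those $p$ and $q$, respectively, that occur in some flat pair.

Fix $Q$. By (11) and Lemma 8(a) with $r=\rho$, the points $hm$ with $(Q,m)\in\mathcal P$ are covered by $\lessapprox\rho^{-k}$ cubes of side $\rho$. Apply (7) and sum over the $O(h^{-d})$ cubes $Q$. With the symmetric estimate, this gives
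$$\sum_{p\in\mathcal P}|\alpha_p|^2+\sum_{q\in\mathcal Q}|\beta_q|^2\lessapprox h^{-d}\rho^{-k}L^{2d}.$$
By the operator bound in (6), the whole block $\mathcal P\times\mathcal Q$ contributes to (5) at most
$$\lessapprox\lambda^{-\gamma}h^{-2d}L^{2d}\rho^{-k}=n^{2d}\,\lambda^{k-\gamma}n^{-k}.$$

**Step 5: curved pairs.** Every pair $p\sim q$ outside $\mathcal P\times\mathcal Q$ is curved. By the entrywise bound in (6), these pairs contribute to (5) at most
$$Ch^{-1}\sum_{\text{curved }(p,q)}\big(|\alpha_p|^2+|\beta_q|^2\big).\tag{12}$$
By symmetry it suffices to treat the terms $|\alpha_p|^2$.

Fix $Q$. Classify the labels of curved pairs by the number $j$ of singular values exceeding $\rho$, and by the numbers $t_i\in\{\rho,2\rho,4\rho,\dots\}$ with $t_i\le\mu_i(\theta)<2t_i$ for $i\le j$. There are $O(\log^dn)$ classes, and $j\ge k+1$ by (11). Within one class:

* By Lemma 8(a) with $r=\rho$, the points $hm$ that occur are covered by $\lessapprox\prod_{i\le j}(t_i/\rho)$ cubes of side $\rho$.
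* By Lemma 8(b) with $r=h$, each $m$ occurs in $\lessapprox h^{-d}\prod_{i\le j}(h/t_i)$ pairs.

The factors $t_i$ cancel. By (7), the sum of $|\alpha_p|^2$ over the pairs in the class is
$$\lessapprox h^{-d}(h/\rho)^jL^{2d}\le h^{-d}L^{2d-k-1}.$$
Summing over the classes and over $Q$, we find that (12) is
$$\lessapprox h^{-1-2d}L^{2d-k-1}=n^{2d}\,\lambda^{(k+2)/2}n^{-k-1}.\qquad\square$$

## 5. Proof of Theorem 3

### Part (a)

Put $D=k+1$ and
$$\Phi(x,y)=2x_D+2y_D-1-\sum_{i=1}^kx_iy_i .$$
In the first $D$ coordinates of $x$ and $y$, the Monge–Ampère determinant of $\Phi$ is $\pm4$ everywhere. By the Phong–Stein theorem [PS], the averaging operators on $\mathbb R^D$ gain $(D-1)/2=k/2$ derivatives, uniformly over nearby level sets. The remaining coordinates enter only through the smooth amplitude $\psi$, so the same holds on $\mathbb R^d$.

Rational points of bounded height are a classical source of point–hyperplane incidences; see for example [AT, Section 3]. We show that they can be thinned to an $n$-spaced set while keeping a positive proportion of the incidences.

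For a large integer $M$, let $V$ be the set of $(p,q)\in\mathbb Z^D\times\mathbb Z$ with
$$M\le q\le2M,\qquad0\le p_i\le q/k\ \ (i\le k),\qquad0\le p_D\le2q.$$
Associate with $(p,q)$ the point $x(p,q)=(p_1/q,\dots,p_k/q,\ p_D/(2q))\in[0,1]^D$. Call an ordered pair $(p,q),(r,t)\in V$ an *edge* if $\gcd(q,t)=1$ and
$$p_Dt+r_Dq=qt+\sum_{i\le k}p_ir_i.\tag{13}$$
Equation (13) says that $\Phi(x(p,q),x(r,t))=0$.

**There are $\gtrsim M^{2D}$ edges.** Choose coprime $q,t$ and any admissible $p_i,r_i$ for $i\le k$. There is a $p_D\in[0,q)$ solving (13) modulo $q$. The resulting integer $r_D$ lies in $(0,2t]$, because $0\le\sum p_ir_i\le qt$.

**Removing large common divisors.** Let $g=\gcd(p_1,\dots,p_D,q)$. The congruence $p_Dt\equiv\sum_{i\le k}p_ir_i\pmod q$ has $gq^k$ solutions $(r_1,\dots,r_k,t)$ modulo $q$. So the vertex $(p,q)$ lies on $O(gM^k)$ edges.

There are $O((M/g)^{k+2})$ vertices with a given $g$. Deleting all vertices with $g>H$ therefore removes
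$$\lesssim\sum_{g>H}g^{-k-1}M^{2k+2}\lesssim M^{2D}/H$$
edges.

**Removing crowded points.** Put $n=\lceil M^{1+1/D}\rceil$. Call two vertices *close* if their points are within $1/n$ in the maximum norm. If $(p,q)$ and $(r,t)$ are close, then $|p_it-r_iq|\lesssim M^{1-1/D}$ for every $i\le D$.

Fix $q,t$ and let $e=\gcd(q,t)$. Then $p_it-r_iq$ takes $O(1+M^{1-1/D}/e)$ such values, each for $O(e)$ pairs $(p_i,r_i)$. So the number of close pairs is
$$\lesssim\sum_{e\le2M}(M/e)^2\big(e+M^{1-1/D}\big)^D\lesssim M^{D+1}.$$
Thus $O(M^{D+1}/H^2)$ vertices are close to more than $H^2$ vertices. Each surviving vertex lies on $O(HM^k)$ edges, so deleting the crowded ones removes another $O(M^{2D}/H)$ edges.

**Conclusion.** Fix $H$ to be a large constant, and let $A_0\subset[0,1]^D$ be the image of the remaining vertices. Each cube of side $1/n$ receives at most $H^2$ of them. So $A_0$ is $n$-spaced and determines
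$$\gtrsim M^{2D}\approx n^{2D-\frac{2D}{D+1}}$$
incidences. With $\Lambda=\{0,1/n,\dots,1\}$, the set
$$A=(A_0\cup\Lambda^D)\times\Lambda^{d-D}$$
is homogeneous, has $\approx n^d$ points, and satisfies $I_0(A,A)\gtrsim n^{2d-\frac{2D}{D+1}}$. This is the stated lower bound. Since $\Phi$ is $\gamma$-smoothing for every $\gamma\le k/2$, part (a) follows.

### Part (b)

If $2\gamma\ge k-1+\frac1{k+1}=\frac{k^2}{k+1}$, then $s_0=\frac{d(k+2)}{2(k+1)}$, and the example above rules out every $s<s_0$. This also covers $\gamma=1/m$ for $m\le4$.

If $\gamma=1/m$ with $m>4$, then $s_0=d(1-\gamma)$. Take
$$\Phi=y_2-x_2-(y_1-x_1)^m,\qquad A=\Lambda^d.$$
By van der Corput's lemma, $\Phi-t$ is $(1/m)$-smoothing, uniformly for small $t$. The pairs with $x_2=y_2$ and $|x_1-y_1|\le\delta^\gamma$ show that $I_\delta(A,A)\gtrsim n^{2d-1}\delta^\gamma$. At $\delta=N^{-1/s}$, the ratio of this to $N^{2-1/s}$ is $n^{d(1-\gamma)/s-1}$, which is unbounded when $s<s_0$. $\square$

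## 6. Proof of Corollary 4

The operator $T_\psi$ is a Fourier integral operator of order $-(d-1)/2$ associated with the conormal bundle of $Z$. We use the following theorem of Greenleaf and Seeger [GS]. If one of the two projections of the canonical relation has at most fold singularities, then an operator of order $\mu$ maps $L^2_{\rm comp}$ to $H^{-\mu-1/4}_{\rm loc}$.

Let $\zeta\neq0$ be normal to $\Gamma$ at $\omega=(y-x)/r(x)$. Since the curvature does not vanish, $(x,\zeta)$ are local coordinates on the canonical relation. The support function $H(\zeta)=\omega(\zeta)\cdot\zeta$ satisfies $\nabla H=\omega$. A closed hypersurface with nonvanishing curvature has definite second fundamental form, so $H''$ is semidefinite with kernel $\mathbb R\zeta$.

Put $g=\nabla r(x)$. Up to sign, the projection to the cotangent bundle of the $x$-space is
$$(x,\zeta)\mapsto\big(x,\ \zeta+H(\zeta)g\big).$$
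Its derivative in $\zeta$ is $\mathrm{Id}+g\omega^T$, with determinant $1+\omega\cdot g$. Where the determinant vanishes, the kernel is $\mathbb Rg$, and the derivative of the determinant along $g$ is $g^TH''g$.

This is nonzero unless $g$ is parallel to $\zeta$. In that case $\zeta+H(\zeta)g=(\mathrm{Id}+g\omega^T)\zeta=0$, which contradicts $\nabla_x\Phi\ne0$. So the projection has at most fold singularities.

Therefore $\Phi$ is $\gamma$-smoothing with $\gamma=(2d-3)/4$. This gives $k=d-1$ and
$$s_0=\max\Big\{\frac{d+1}2,\ \frac{d(2d-1)}{4(d-1)}\Big\}=\frac{d+1}2.$$
Theorems 1 and 2 complete the proof. $\square$
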